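\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pool}{\mathcal{P}}
\newcommand{\Rose}{\mathcal{R}}
\newcommand{\ol}{\overline}

\title{Quadratic equations over free groups are complete for
  nondeterministic linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Solvability of quadratic equations over a non-abelian free group is
shown to be NLIN-complete under linear time reductions. Hardness holds
in every finitely generated acylindrically hyperbolic group. For
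equations of size $n$ and small genus over a free group, the optimal
running time is $2^{\Theta(n/\log n)}$ under the Exponential Time
Hypothesis.
\end{abstract}

\section{Introduction}
To solve a quadratic equation over a free group is to glue its
coefficients into a surface \cite{Culler,Olshanskii}. Using this,
Kharlampovich, Lys\"enok, Myasnikov and Touikan \cite{KLMT} proved that
the solvability problem is NP-complete, already in genus zero. Their
theorem was extended to non-cyclic torsion-free hyperbolic groups in
\cite{KMTV}. Heuer \cite{Heuer} showed that NP-completeness persists
for the equations
\begin{equation}\label{eqn:cl}
[x_1,y_1]\cdots[x_g,y_g]=w,
\end{equation}
which the algorithms of \cite{BIF,Wang} solve in time $|w|^{O(g)}$.
These hardness proofs pass through number problems written in unary,
and they determine the complexity only up to a polynomial change of the
input size.

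We will remove this polynomial loss. The relevant class is Grandjean's
nondeterministic linear time, NLIN \cite{Grandjean90,Grandjean94}. Its
standard complete problem is the reduction of incompletely specified
automata; Boolean satisfiability is not known to be complete. We will
prove that solvability of quadratic equations over a free group is in
NLIN (see Theorem \ref{thm:in}), and that every problem in NLIN reduces
to the equations (\ref{eqn:cl}) in linear time on a Turing machine (see
Theorem \ref{thm:hard}). This sharpens both halves of the theorem of
\cite{KLMT}. It implies, with no complexity assumption, that no
deterministic multitape Turing machine solves the problem in linear
time. It also implies that equations of size $n$ can be solved in time
$2^{O(n)}$, and in time $2^{o(n)}$ only if every problem in NLIN can.
The hardness proof works in every finitely generated group with an
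acylindrically hyperbolic quotient, for instance in every
non-elementary hyperbolic group, with or without torsion.

Our reduction uses large genus, and there is a reason for this. We will
solve equations of genus $O(n/\log^3n)$ in time $2^{O(n/\log n)}$ (see
Theorem \ref{thm:small}), and show that under the Exponential Time
Hypothesis this is optimal even in genus zero (see Theorem
\ref{thm:eth}). For the related common string partition problem over a
fixed alphabet, a subexponential algorithm was given in \cite{CKMNR}.

We do not derive the bound $2^{\Omega(n)}$ for unrestricted genus from
the Exponential Time Hypothesis; by completeness, that is now a
question about NLIN alone. We also leave open whether products of
squares are NLIN-hard.

\section{Quadratic equations over free groups are in NLIN}
Fix a free group $F$ of finite rank at least two. An equation is
\emph{quadratic} if each variable occurs exactly twice. We write it as
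a string over a fixed alphabet, with the constants spelled out and the
variables indexed in binary. Its \emph{size} $n$ is the length of this
string. Only $O(\sqrt n)$ indices have fewer than $\frac12\log n$
digits, so the number $k$ of variables is $O(n/\log n)$. We assume
$k\geq1$. Logarithms are to base two, and $[x,y]=x^{-1}y^{-1}xy$.

\subsection{Nondeterministic linear time}\label{sec:nlin}
We use the following version of Grandjean's definition. A
\emph{machine} has finitely many accumulators $r,r',\ldots$ and memory
cells $R_0,R_1,\ldots$, all holding non-negative integers. Its program
is a finite directed graph with an initial and an accepting vertex.
Each edge carries an instruction of one of the forms
\[r:=0,\quad r:=1,\quad r:=r'\pm r'',\quad \textrm{guess }r,\quad
\textrm{test }r=0,\quad r:=R_{r'},\quad R_{r'}:=r.\]
A \emph{run} follows a path from the initial vertex along which all
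tests succeed and no result is negative. A binary input of length $n$
is cut into $\nu$ blocks of $\lceil\frac12\log(n+1)\rceil$ bits, the
last possibly shorter. Initially $R_0=\nu$, the cells
$R_1,\ldots,R_\nu$ hold the blocks, each with a leading $1$ added, and
everything else is zero. Other alphabets are first coded in binary.

\begin{definition}
A language is in \emph{NLIN} if it is the set of inputs accepted by some
machine, and each of its members has an accepting run with $O(\nu)$
steps in which all numbers are $O(\nu)$. A \emph{linear reduction} is a
many-one reduction computed by a deterministic multitape Turing machine
in $O(n)$ steps.
\end{definition}

Thus a run has $O(n/\log n)$ steps, each handling $O(\log n)$ bits.
Within this time a machine can tabulate any fixed polynomial time
function on strings of at most $\frac23\log n$ bits. With such tables
it can copy, compare, invert, and freely or cyclically reduce words of
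length $\ell$ in $O(1+\ell/\log n)$ steps. For free reduction it keeps
the reduced prefix on a stack and appends $\Theta(\log n)$ letters at a
time. Tables also show that NLIN contains every language accepted in
linear time by a nondeterministic multitape Turing machine
\cite{Grandjean90,Grandjean94}.

\subsection{Gluings}\label{sec:gluings}
Given finitely many non-empty cyclic words, take for each a polygon
whose boundary spells it. A \emph{gluing} identifies the sides in
pairs, preserving labels and directions. It is \emph{coherent} if each
pair consists of a letter and its inverse. The result is a closed
surface, possibly disconnected, with $V$ vertices and $E$ edges.

We recall how gluings arise \cite{Culler,Olshanskii}. Let $S$ be a
compact surface without closed components, mapped to a rose so that its
boundary circles spell the given words. Make the map transverse to the
midpoints of the petals. The arcs in their preimage pair off the
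letters and so define a gluing, which is coherent if $S$ is oriented
and the words are read along its oriented boundary. Take a regular
neighbourhood of $\partial S$ and these arcs. Its inner boundary
circles correspond to the vertices, and capping them with discs gives
the glued surface with a hole in each polygon. Hence
\begin{equation}\label{eqn:chi}
\chi(S)\leq V-E.
\end{equation}
Conversely, the holed surface of any gluing has Euler characteristic
$V-E$. It maps to the rose with the given boundary, and with the caps
sent to the base point.

Now write a quadratic equation around a polygon. Between consecutive
occurrences of variables put one side carrying the constant word found
there, even if it is empty. Identifying the two sides of each variable
gives a connected surface $S$ with $\chi(S)=1-k$. The constants map
$\partial S$ to the rose, and the equation is solvable exactly when this
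map extends to $S$. The \emph{genus} and \emph{orientability} of the
equation are those of $S$.

Let $\ol S$ be $S$ with its boundary capped off, and put
$\ol\chi=\chi(\ol S)$. Let $w_1,\ldots,w_m$ be the cyclically reduced
forms of the non-trivial boundary words, read along the oriented
boundary if $S$ is orientable. Their total length is at most $n$, and
\begin{equation}\label{eqn:m}
m\leq k+1,\qquad m-\ol\chi\leq k-1.
\end{equation}
If $m=0$ the equation is solvable. Otherwise we use Ol'shanskii's
criterion.

\begin{proposition}\label{prop:criterion}
The equation is solvable if and only if $w_1,\ldots,w_m$ have a gluing,
coherent if the equation is orientable, such that the connected sum
$\Sigma$ of its components satisfies $\chi(\Sigma)\geq\ol\chi$, with
strict inequality if $\Sigma$ is orientable and the equation is not.
Any such gluing is obtained by cutting the words into segments and
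identifying fewer than $4k$ pairs of segments.
\end{proposition}

The 2008 preprint of \cite{KLMT} asks for $\chi(\Sigma)\geq\ol\chi+2$
in the last case, which would exclude the solvable equation
$x^2y^2z^2=[a,b]$. We therefore give the proof.

\begin{proof}
Given a solution, cap the trivial boundary circles and form a gluing as
above. Then $\ol S$ is obtained from the glued surface by adding tubes
and cross-caps. So $\ol S\cong\Sigma\#Y$ for a closed connected surface
$Y$, and the conditions hold. Conversely, the conditions imply that
such a $Y$ exists. Form all connected sums inside the caps, and send $Y$
and the tubes to the base point. By the classification of surfaces
there is a homeomorphism with $\ol S$ that matches the $m$ holes and
their directions. Here we use coherence in the orientable case; in a
non-orientable surface any boundary circle can be reversed.

The edges of a component form a graph $\Gamma$ with no vertex of degree
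one, because the words are cyclically reduced. Either $\Gamma$ is a
circle, which we regard as one edge, or it has at most $-3\chi(\Gamma)$
edges once the vertices of degree two are erased. There are at most $m$
components, and the sum of their Euler characteristics is at least
$\ol\chi$. So at most $m+3(m-\ol\chi)$ edges remain, which is less than
$4k$ by (\ref{eqn:m}).
\end{proof}

\subsection{A certificate of linear size}
\begin{theorem}\label{thm:in}
Solvability of quadratic equations over $F$ is in NLIN.
\end{theorem}
\begin{proof}
The machine locates the occurrences of variables, guesses their sorted
order and compares neighbours. This pairs them up and confirms that the
equation is quadratic. The equation is orientable exactly when every
variable occurs with both signs. Next the machine follows $\partial S$,
concatenating and reducing the constants, to obtain $\ol\chi$ and
$w_1,\ldots,w_m$. By Section \ref{sec:nlin} this takes $O(k+n/\log n)$
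steps.

It then guesses the cut points of Proposition \ref{prop:criterion}, in
order along each word, and the pairing of the segments. The segments
have total length at most $n$, so checking that paired segments are
equal or inverse, as required, takes $O(k+n/\log n)$ steps. The
vertices, the components and the orientability of the glued surface are
found by searching graphs of size $O(k)$. They determine
$\chi(\Sigma)$.
\end{proof}

\section{Quadratic equations over free groups are NLIN-hard}
An equation of size $O(n)$ has only $O(n/\log n)$ variables, so each
variable must account for about $\log n$ bits of a computation. We
first describe a run by $N=O(n/\log n)$ small linear systems that
exchange tuples. We then split the data of each system into small
random pieces, so that $O(N)$ tiles chosen in advance suffice for any
run. The exchange of tuples becomes the monodromy of a cover of a fixed
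surface. Throughout, $n$ is large; finitely many inputs can be treated
separately.

\subsection{Linear exchange}
A \emph{scheme} consists of an integer $d$ and four disjoint non-empty
finite sets of \emph{rules}, one for each of four \emph{kinds}. A rule
$\theta$ is a linear system
\[T_\theta\,\xi=f_\theta+t f'_\theta\]
with integer coefficients and a parameter $t$. The unknown is
$\xi=(u_1,v_1,\ldots,u_4,v_4)$, where each $u_i$ and $v_i$ is a
$d$-tuple. For a fixed scheme we consider the following problem.

\begin{problem}[Linear Exchange]\label{prob:exchange}~
\begin{itemize}
\item INPUT: An integer $B$; a label $\lambda(\rho)\in\{0,\ldots,B\}$
  for each of the $N=4(B+1)$ \emph{sites} $\rho=(\kappa,t)$, where
  $\kappa$ is a kind and $0\leq t\leq B$; and a modulus $M>N$.
\item QUESTION: Can one choose for each site $\rho=(\kappa,t)$ a vector
  $\xi(\rho)$ over $\Z/M$ satisfying a rule of kind $\kappa$ with
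  parameter $t$, and permutations $\pi_1,\ldots,\pi_4$ of the sites, so
  that for all $\rho$ and $i$
  \[v_i(\rho)=u_i(\pi_i\rho)\quad\textrm{and}\quad
  \lambda(\pi_1\rho)=\lambda(\rho)\,?\]
\end{itemize}
\end{problem}

We say that $\rho$ \emph{receives} $u_i(\rho)$ and \emph{sends}
$v_i(\rho)$ on \emph{channel} $i$. The time stamps and counters in the
next proof come from offline memory checking \cite{BEGKN}.

\begin{proposition}\label{prop:exchange}
For every language $\mathcal L$ in NLIN there is a scheme with the
following property. From a string of length $n$ a Turing machine can
compute, in $O(n)$ steps, a number $B=\Theta(n/\log n)$ and a list of
labels such that, for every $M>N$, Problem \ref{prob:exchange} has a
positive answer if and only if the string is in $\mathcal L$.
\end{proposition}
\begin{proof}
Take a machine for $\mathcal L$, number the vertices of its program,
and add a loop $r:=0$ at the accepting vertex. Let $B$ be a constant
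multiple of $\nu$ that bounds the initial contents and, for members of
$\mathcal L$, the length and the numbers of some accepting run.

We describe the four kinds. Tuples are padded with zeros. On a channel
that is not mentioned a rule requires $u_i=v_i$; such a site can be
removed from its cycle of $\pi_i$, and we ignore it on that channel.
\begin{enumerate}
\item \emph{Number} $t$ has label $t$. It sends $(t,0)$ on channels 1
  and 2, and may receive anything on them.
\item \emph{Cell} $t$ has as its label the initial content of $R_t$. On
  channel 1 it receives some $(x,c)$ and sends $(x,c+1)$. On channel 3
  it sends $(t,x,0)$ and may receive anything.
\item \emph{Step} $t$ has label $0$, and a rule for each edge $p\to p'$
  of the program. On channel 4 it receives $(t,p,\mathbf r)$ and sends
  $(t+1,p',\mathbf r')$, where the accumulator values
  $\mathbf r,\mathbf r'$ satisfy the linear equations given by the
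  instruction. For arithmetic or a guess it \emph{looks up} the new
  value $y$, meaning that it receives some $(y,c)$ and sends $(y,c+1)$
  on channel 2. For an access to $R_j$ it receives some $(j,x,\tau)$
  and sends $(j,x',t+1)$ on channel 3, and looks up $t-\tau$. A load
  puts $x$ in its accumulator and has $x'=x$; for a store, $x'$ is the
  value stored.
\item \emph{Start} $t$ has label $0$ and two rules. The first uses no
  channel. The second requires $t=0$. On channel 4 it sends
  $(0,p_0,\mathbf 0)$, where $p_0$ is the initial vertex, and receives
  a tuple whose second entry is the accepting vertex.
\end{enumerate}
The labels are listed by counting and by copying the input blocks.

An accepting run, padded to $B+1$ steps, gives a solution. Each tuple
sent by a number, by a cell on channel 3, or by start $0$ is passed in
turn through the sites that use it, and is then returned to its sender.

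Conversely, take a solution. Suppose $y\notin\{0,\ldots,B\}$, and let
$\mathcal C$ be the set of counters $c$ received by the steps that look
up $y$. Only these steps send tuples beginning with $y$ on channel 2,
so $\mathcal C\subseteq\mathcal C+1$. Since $|\mathcal C|<M$, this
forces $\mathcal C=\emptyset$. Thus every value looked up lies in
$\{0,\ldots,B\}$. The same argument on channel 1, within the sites of
one label, shows that the entry $x$ of each cell is its label.

The first entries on channel 4 force start $0$ and the steps
$0,\ldots,B$ to form a cycle in this order. We show by induction that
the steps follow a run with all values in $\{0,\ldots,B\}$. Arithmetic
is correct because its result is looked up and $M>2B$. Suppose step $t$
accesses $R_j$ and receives $(j,x,\tau)$. All stamps sent lie in
$\{0,\ldots,B+1\}$ and $t-\tau$ is looked up, so $\tau\leq t$. The
tuples with address $j$ and stamp at most $t$ are sent, once each, by
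cell $j$ and by the earlier accesses to $R_j$. By induction, all but the
latest have been received by earlier steps. So step $t$ receives the
latest, and $x$ is the current content of $R_j$. Finally, the rule of
start $0$ shows that the run accepts.
\end{proof}

\subsection{Records}\label{sec:records}
Fix a scheme; constants may now depend on it. Put $s=8(16d+1)$ and
\[q_j=1+j\,s!\,\lceil N^{1/s}\rceil\quad(1\leq j\leq s),\qquad
M=q_1\cdots q_s.\]
The $q_j$ are pairwise coprime and $M>N$. We will write each $\xi$ as a
sum of three random \emph{shares}, as is done in private circuits
\cite{ISW}, and reduce the shares modulo the $q_j$.

\begin{definition}
A \emph{record} is a list of $K=28s$ entries. Each entry is either a
blank $*$ or a value of the following form, with arithmetic modulo
$q_j$. Here $j\leq s$, $l\leq3$ and $i\leq4$.
\begin{enumerate}
\item For each $j$ there is a \emph{check entry}
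  $(\theta,t,y_1,y_2,y_3)$, where $\theta$ is a rule and
  $y_1+y_2+y_3=f_\theta+tf'_\theta$.
\item For each $j,l$ there is a \emph{share entry}
  $\alpha_{jl}\in(\Z/q_j)^{8d}$.
\item For each $i,j,l$ there are two \emph{channel entries}
  $u_{ijl},v_{ijl}\in(\Z/q_j)^d$.
\end{enumerate}
A record is \emph{consistent} if the following hold whenever the entries
involved are not blank: any two check entries have the same rule; the
$j$th check entry has $y_l=T_\theta\alpha_{jl}$; and $u_{ijl}$ and
$v_{ijl}$ are the corresponding parts of $\alpha_{jl}$. A consistent
record with no blanks is \emph{full}.
\end{definition}

Each consistency condition involves only two entries. By the Chinese
remainder theorem, a full record amounts to a rule $\theta$, a residue
$t$ and three shares over $\Z/M$ whose sum satisfies $\theta$ with
parameter $t$.

The \emph{in-word} of a record on channel $i$ is the list of its $3s$
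entries $u_{ijl}$, and the \emph{out-word} is the list of the
$v_{ijl}$. A multiset of records is \emph{balanced} if, on each channel,
its in-words and its out-words form the same multiset.

The \emph{public part} $\ol z$ of a record $z$ keeps the blanks, replaces
each non-blank check entry by its kind and its residue $t$, and replaces
every other value by $0$. All full records with the kind and parameter
of a site $\rho$ have the same public part, which we call $h_\rho$.

For a list $z$ of $K$ entries and a set $J$ of positions, let $z|J$ be
$z$ with all entries outside $J$ made blank. Define the formal sum
\[\Delta(z)=z+(K-2)\sum_{|J|=1}z|J-\sum_{|J|=2}z|J
-\binom{K-1}{2}\,z|\emptyset.\]

\begin{lemma}\label{lem:trade}
Let $\Phi$ be a function from lists to an abelian group that depends on
at most two entries, extended linearly. Then $\Phi(\Delta(z))=0$.
\end{lemma}
\begin{proof}
Fix two positions. The terms that keep both have total coefficient
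$1-1$. Those that keep just a given one have total coefficient
$(K-2)-(K-2)$. Those that keep neither have total coefficient
$(K-2)^2-\binom{K-2}{2}-\binom{K-1}{2}=0$.
\end{proof}

We now build a multiset $\Pool$ of records, the \emph{pool}. For each
pair $J$ of positions, let $Q$ be the product of the one or two distinct
moduli that occur in $J$, and choose distinct $l,l'$ that include the
share indices occurring in $J$. For a set $I$ of channels let
$\Omega=\Omega(J,I)$ be the set of triples $(t,\alpha,\alpha')$ with
$t\in\Z/Q$ and $\alpha,\alpha'\in(\Z/Q)^{8d}$, where both vectors have
$u_i=v_i$ for $i\in I$. Note that
\[|\Omega|\leq Q^{16d+1}=O(N^{1/4}).\]
A rule $\theta$ and a triple $\omega\in\Omega$ determine a consistent
record whose non-blank positions are $J$: use $\alpha,\alpha'$ as the
shares $l,l'$, and in a check entry determine the third vector $y$ from
the required sum. The pool consists of
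\begin{itemize}
\item[(i)] $\lceil2N/|\Omega|\rceil$ copies of this record, for each
  quadruple $(J,I,\theta,\omega)$;
\item[(ii)] for each record $z$ in (i) and each channel, one record
  whose out-word there is the in-word of $z$, and one whose in-word
  there is the out-word of $z$, both blank elsewhere;
\item[(iii)] $N\binom{K-1}{2}$ blank records.
\end{itemize}
Its cardinality $P$ is $\Theta(N)$, and it has $O(N^{1/4})$ distinct
members. These are consistent and have at most two non-blank entries.
By (ii) the pool is balanced.

\begin{lemma}\label{lem:pool}
Given a solution of Problem \ref{prob:exchange}, there are full records
$z_\rho$ with public parts $h_\rho$ such that
\begin{enumerate}
\item on channel $i$, the out-word of $z_\rho$ is the in-word of
  $z_{\pi_i\rho}$;
\item $\Pool+\sum_\rho\Delta(z_\rho)$ is the sum of the $z_\rho$ and a
  balanced multiset of records.
\end{enumerate}
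\end{lemma}
\begin{proof}
Split each $v_i(\rho)$ into three summands, uniformly and independently
at random, and use the same splitting for $u_i(\pi_i\rho)$. This defines
full records satisfying the first claim. Let $I(\rho)$ be the set of $i$
with $\pi_i\rho=\rho$. Any two shares of $\xi(\rho)$ are independent and
uniform among the vectors with $u_i=v_i$ for $i\in I(\rho)$.

For a quadruple $(J,I,\theta,\omega)$, count the sites that use the rule
$\theta$, have $I(\rho)=I$, and whose parameter and shares $l,l'$ reduce
to $\omega$. At most $N/Q$ sites of one kind have a given parameter
modulo $Q$, so the expected count is at most $N/|\Omega|$. A site has a
splitting in common with at most eight others, so the variance is at
most $9N/|\Omega|$. By Chebyshev's inequality the count exceeds
$2N/|\Omega|$ with probability at most $9|\Omega|/N$. The sum of these
probabilities over all quadruples is $O(N^{-1/2})$. So for some choice
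of splittings, part (i) of the pool contains all the $z_\rho|J$ with
$|J|=2$, counted with multiplicity. Part (iii) contains the blank
records that are subtracted. Hence no multiplicity becomes negative.

As $J$ runs over the sets of a given size, the multiset of in-words of
the $z|J$ depends only on the in-word of $z$, and out-words behave in
the same way. Since the $z_\rho$ are balanced, so is each of the
multisets added to or removed from the pool.
\end{proof}

\subsection{Tiling covers of a surface}
We construct a fixed surface $\Sigma_0$. Start with a rectangular grid
of squares with one row for each of the $K$ positions of a record. Each
column is also assigned a position. From left to right, for
$i=1,\ldots,4$ in turn, there are
\begin{itemize}
\item $3s$ \emph{channel columns} for the in-word on channel $i$;
\item $K$ \emph{head columns}, one for each position, if $i=1$, and a
  single \emph{spacer} column if $i>1$;
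\item $3s$ channel columns for the out-word on channel $i$, in reverse
  order;
\item a spacer column.
\end{itemize}
Spacers are assigned the first position. On top of the head columns
attach a polygon, the \emph{head}, with $K$ lower and three upper sides.
The result is a disc $\mathbb D$. Identify the edges of its upper
boundary according to the word
\[\prod_{i=1}^4U_i\,e_i\,U_i^{-1}e_i^{-1}.\]
Here $U_i$ consists of the tops of the in-word columns of channel $i$,
followed for $i=1$ by the first upper side of the head, and $e_i$ is a
single edge. The remaining three sides of the grid now form a circle,
which we fill with one more face, the \emph{cap}. This gives a closed
oriented surface $\Sigma_0$ of genus four.

A record $z$ and a label $\lambda$, possibly blank, label the edges of
$\mathbb D$ as follows. Inside the grid, the vertical edges of a row and
the horizontal edges of a column carry the corresponding entry of $z$.
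So does the top of each channel column. The lower sides of the head
carry $\ol z$, and its upper sides carry $\lambda,*,\lambda$. All other
edges are blank. We call this labelled disc a \emph{sheet}. The labels
of a square determine, and are determined by, the entries of its row
and its column.

A \emph{tile} is a copy of a face of $\Sigma_0$ with labelled sides. We
take the following tiles: the squares of the sheets of all records in
$\Pool$, then $P$ blank caps, and finally the heads whose lower sides
form the multiset
\begin{equation}\label{eqn:heads}
\sum_{z\in\Pool}\ol z+\sum_\rho\Delta(h_\rho).
\end{equation}
The head $h_\rho$ gets the label $\lambda(\rho)$, and all other heads
get a blank label. No multiplicity in (\ref{eqn:heads}) is negative.
Indeed, for each pair $J$, each kind and each residue modulo $Q$, part
(i) of the pool supplies at least $2N/Q$ heads and at most $N/Q$ are
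removed, while part (iii) supplies the blank ones. By Lemma
\ref{lem:trade} there are $P$ heads, so there are $P$ tiles over each
face.

The boundary of a tile is a word in an alphabet whose letters are pairs
(edge of $\Sigma_0$, label). Each letter occurs in the tiles as often as
its inverse. This is true for the sheets of $\Pool$ and the caps,
because $\Pool$ is balanced, and it survives the change of heads by
Lemma \ref{lem:trade}. Every coherent gluing of the tiles is a cover of
$\Sigma_0$ of degree $P$, branched at most over the vertices.

\begin{proposition}\label{prop:tiling}
Problem \ref{prob:exchange} has a positive answer if and only if some
coherent gluing of the tiles is unbranched.
\end{proposition}
\begin{proof}
Given a solution, take the sheets of $\Pool+\sum_\rho\Delta(z_\rho)$
from Lemma \ref{lem:pool}, with the label $\lambda(\rho)$ on $z_\rho$
and blank labels elsewhere. They use exactly our squares, by Lemma
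\ref{lem:trade}, and exactly our heads. Glue the two edges $e_i$ of each
sheet to each other. By Lemma \ref{lem:pool}, and because $\pi_1$
preserves labels, we can glue the whole path $U_i$ of each sheet to the
path $U_i^{-1}$ of some sheet. The monodromy around the common end of
these paths is a product of commutators, each involving the identity
permutation, so it is trivial. Attaching one cap to each sheet therefore
gives an unbranched cover.

Conversely, take an unbranched gluing. The disc $\mathbb D$ has $P$
lifts. In a lift, each row and each column carries a single value. A
column crosses the row of its own position in a square all of whose
tiles have equal row and column values. So the lift is the sheet of a
record $z$. Any two positions meet in some square, and the tile there
comes from a member of the pool. Hence $z$ is consistent.

For each site $\rho$, exactly one lift has the head $h_\rho$. Its record
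is full, so the sum $\xi(\rho)$ of its shares satisfies a rule with the
kind and parameter of $\rho$. The records of all other lifts have at
most two non-blank entries, as their heads show. Since the cover is
unbranched, the path $U_i^{-1}$ of a lift is glued to the path $U_i$ of
a single lift. The word on this path has $3s>2$ entries, so full records
are glued to full records. This defines permutations $\pi_i$ of the
sites with $v_i(\rho)=u_i(\pi_i\rho)$. The last edge of $U_1$ gives
$\lambda(\pi_1\rho)=\lambda(\rho)$.
\end{proof}

Let $W_1,\ldots,W_m$ be the boundary words of the tiles. With new letters
$c_1,\ldots,c_m$ put
\begin{equation}\label{eqn:W}
W=\prod_{j=1}^m c_jW_jc_j^{-1},\qquad g=m+3P.
\end{equation}
Then $W$ lies in the commutator subgroup of the free group on its
letters, and both $|W|$ and $g$ are $\Theta(N)$.

\begin{corollary}\label{cor:W}
Problem \ref{prob:exchange} has a positive answer if and only if $W$ is
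a product of $g$ commutators.
\end{corollary}
\begin{proof}
A coherent gluing of the tiles has $V-E+m\leq P\chi(\Sigma_0)=-6P$, with
equality exactly when it is unbranched. These gluings correspond
bijectively to the coherent gluings of $W$, which have one more vertex
and $m$ more edges. The holed surface for $W$ thus has Euler
characteristic $V+1-E-m\leq1-2g$, with the same case of equality. Now
apply Section \ref{sec:gluings}.
\end{proof}

\subsection{Passing to a fixed group}\label{sec:coding}
The word $W$ uses $\Theta(N)$ generators. We will replace them by small
cancellation words of logarithmic length. Calegari and Walker \cite{CW}
used such words to preserve stable commutator length in free groups; we
need to preserve commutator length itself.

Let $G$ be a finitely generated group with an acylindrically hyperbolic
quotient. By \cite[Lemma 5.10]{Hull} we may take this quotient $\ol G$ to
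have no non-trivial finite normal subgroup. It then contains a
hyperbolically embedded free subgroup $H=F(a,b)$ \cite[Theorem
2.24]{DGO}. We use only the following consequence \cite[Lemma 4.11 and
Proposition 4.14]{DGO}. There are an integer $D$ and a set
$Z\subset\ol G$, generating $\ol G$ together with $H$, with this
property.
\begin{itemize}
\item[($\ast$)] Take a geodesic polygon with $p$ sides in the Cayley
  graph of $\ol G$ with respect to $Z\sqcup H$. Call a side
  \emph{isolated} if it is a single edge labelled in $H$ and the polygon
  visits the left $H$-coset of its ends nowhere else. Then the labels of
  the isolated sides have total length at most $Dp/4$ as reduced words
  in $a,b$.
\end{itemize}
Fix a $K(\ol G,1)$ containing the rose $\Rose$ of $H$. If $G$ is free we
can take $\ol G=H$ and $D=0$. The cited results and the next lemma are
then not needed.

\begin{lemma}\label{lem:thick}
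Let $Y$ be a compact connected oriented surface with non-empty boundary,
mapped to $K(\ol G,1)$ with $\partial Y$ going to $\Rose$. Suppose that
the image of no essential embedded arc is homotopic into $\Rose$
relative to its ends. Then the boundary words have total cyclically
reduced length at most $D\,b_1(Y)$.
\end{lemma}
\begin{proof}
This is clear for a disc. Otherwise, an arc defines a double coset of
$H$. Call the least $(Z\sqcup H)$-length in this double coset the length
of the arc. Choose $r=b_1(Y)$ disjoint arcs that cut $Y$ into a disc and
have least total length. After a homotopy of pairs, each arc represents
a shortest element of its double coset. The disc then gives a geodesic
$4r$-gon whose sides alternate between copies of the arcs and boundary
sides $\epsilon_1,\ldots,\epsilon_{2r}$, each a point or an edge
labelled in $H$. By ($\ast$) it suffices to show that these edges are
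isolated.

A chord of the disc between distinct sides $\epsilon_i,\epsilon_j$ is an
essential arc of $Y$, so these sides lie in different cosets. Suppose
the coset of $\epsilon_i$ contains an interior vertex of the copy of an
arc $\alpha$ between $\epsilon_j$ and $\epsilon_{j+1}$. Then the chords
from $\epsilon_i$ to $\epsilon_j$ and to $\epsilon_{j+1}$ are both
shorter than $\alpha$. Cutting $Y$ along the other $r-1$ arcs leaves an
annulus, with $\epsilon_j$ and $\epsilon_{j+1}$ on different boundary
circles. So one of the two chords joins these circles and can replace
$\alpha$. This contradicts minimality.
\end{proof}

Put $C=2D+14$. Let $X$ be an alphabet whose letters are binary strings
of one length. For $x\in X$ and $1\leq j\leq C$ define a \emph{block}
$\beta(x,j)$ as follows. Write $x$ followed by $j$, using a fixed number
of binary digits; replace $0$ by $ab$ and $1$ by $bb$; and put $aaab$ in
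front. Since $aaa$ marks the start of a block, a block occurs in a
concatenation of blocks only as one of the factors. Define
\[\phi:F(X)\to H,\qquad\phi(x)=\beta(x,1)\cdots\beta(x,C).\]

A \emph{filling} of a finite family of elements of a group is a compact
oriented surface without closed components, mapped to the classifying
space so that its boundary circles represent these elements. For a
family $\W$ of words, $|\W|$ denotes the total length.

\begin{lemma}\label{lem:arc}
Let $\W$ be a non-empty family of non-trivial cyclically reduced words in
$F(X)$. Let $S$ be a filling of $\phi(\W)$ in $\ol G$ with
$\chi(S)>-|\W|$. Then, after a homotopy, some embedded arc of $S$ maps
to a point and joins corresponding points in an occurrence of some
$\phi(x)$ and an occurrence of $\phi(x)^{-1}$.
\end{lemma}
\begin{proof}
Let $\partial S$ spell the cyclically reduced forms of the words
$\phi(\W)$. Cancellation affects only the first and last block of each
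$\phi(x)^{\pm1}$, so at least $(C-2)|\W|$ blocks and inverse blocks
survive intact. Since $S$ has at most $|\W|$ components,
$b_1(S)<2|\W|$.

Repeatedly cut $S$ along an essential arc whose image can be homotoped
into $\Rose$, and perform that homotopy. Each cut either lowers $b_1$,
or preserves it and increases the number of pieces other than discs, so
the process stops. The disc pieces can be mapped into $\Rose$. From
every other piece keep only a collar of its boundary. We obtain a
subsurface $S'\supset\partial S$ that maps to $\Rose$, has
$\chi(S')\geq\chi(S)$, and meets $\partial S$ in every component. By
Lemma \ref{lem:thick}, we may assume that its new boundary circles spell
cyclically reduced words of total length at most $D\,b_1(S)$.

Cap the circles with empty words and form a gluing as in Section
\ref{sec:gluings}. Its arcs lie in $S$ and map to points. By
(\ref{eqn:chi}), $E-V\leq b_1(S)$. No vertex has degree one, so at most
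$6(E-V)$ corners lie at vertices of degree greater than two. Thus at most
\[(6+D)\,b_1(S)<(C-2)|\W|\]
of the surviving blocks have such a corner in their interior or have a
letter glued to a new circle. Any other surviving block
$\beta(x,j)^{\pm1}$ is glued as a whole to a segment of $\partial S$
that spells its inverse. That segment must be block $j$ of an occurrence
of $\phi(x)^{\mp1}$, and any arc between the two blocks is as required.
\end{proof}

\begin{proposition}\label{prop:coding}
Let $\W$ be a finite family of words in $F(X)$, and let $S$ be a filling
of $\phi(\W)$ in $\ol G$.
\begin{enumerate}
\item If the product of $\W$ is in the commutator subgroup, then $\W$ has
  a filling in $F(X)$ of Euler characteristic at least $\chi(S)$.
\item If $S$ is planar, then $\W$ has a planar filling in $F(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|\W|$ and then on the number of words. The empty
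family is trivial, and we may assume that the words are cyclically
reduced. If one is trivial, cap its circle and discard any closed
component. This preserves planarity and lowers $\chi$ by at most one,
which is made up for by filling that word with a disc. So assume all
words are non-trivial.

In the first case we may assume $\chi(S)>-|\W|$, because any coherent
gluing of $\W$ has $V-E\geq-|\W|/2$. In the second case this inequality
is automatic. Cut $S$ along the arc of Lemma \ref{lem:arc}. This raises
$\chi$ by one and gives a filling of $\phi(\W')$, where $\W'$ is obtained
by replacing two cyclic words $xu,\ x^{-1}v$ with $uv$, or one cyclic
word $xux^{-1}v$ with $u,\ v$. Fill $\W'$ by induction and attach a band
to obtain a filling of $\W$. This proves the first statement.

For the second statement, a band that splits the circle $uv$ preserves
planarity. If instead the arc joins a circle to itself, then it separates
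its component of $S$. We fill the words of each component of the cut
surface separately, so that the band joins different components and
again preserves planarity.
\end{proof}

We fix words in the generators of $G$ that project to $a$ and $b$, and so
regard $\phi$ as a homomorphism to $G$. Fillings in $G$ project to
$\ol G$, so the proposition holds for them as well.

\subsection{A product of commutators}
\begin{theorem}\label{thm:hard}
Let $G$ be a finitely generated group with an acylindrically hyperbolic
quotient. Every language in NLIN has a linear reduction to the
solvability in $G$ of the equations
\[[x_1,y_1]\cdots[x_g,y_g]=w,\]
with $g=\Theta(n/\log n)$ on inputs of length $n$. In particular,
solvability of quadratic equations over $F$ is NLIN-complete under
linear reductions.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:exchange}, with the modulus of Section
\ref{sec:records}, and form $W$ and $g$ as in (\ref{eqn:W}). Name each
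letter by its description, padded to a common length $O(\log N)$, and
put $w=\phi(W)$. By Proposition \ref{prop:coding}, $w$ is a product of
$g$ commutators in $G$ if and only if $W$ is one in its free group. So
Corollary \ref{cor:W} shows that the reduction is correct.

It remains to check the running time on a Turing machine. The pool has
$O(N^{1/4})$ distinct members, and the same bound holds for the heads in
(\ref{eqn:heads}) other than the $h_\rho$. Their multiplicities depend
only on $B$, and are found by counting the integers of $[0,B]$ in
residue classes. All this takes $O(N)$ steps. We then print each tile
the required number of times, and print the heads $h_\rho$ in one pass
over the labels, keeping counters for the residues of $t$. Further
counters supply the indices of the $c_j$ and of the variables. Each
tile, with $\phi$ applied, and each commutator costs $O(\log N)$ steps.
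The total is $O(N\log N)=O(n)$.
\end{proof}

\begin{corollary}~
\begin{enumerate}
\item For $G$ as above, no deterministic multitape Turing machine decides
  solvability of quadratic equations over $G$ in linear time.
\item Quadratic equations over $F$ can be decided in time $2^{O(n)}$.
  They can be decided in time $2^{o(n)}$ if and only if every language in
  NLIN can.
\item If (\ref{eqn:cl}) can be decided over $F$ in time
  $2^{o(g\log g)}|w|^{O(1)}$, then every language in NLIN can be decided
  in time $2^{o(n)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
On multitape Turing machines, nondeterministic linear time is strictly
stronger than deterministic linear time \cite{PPST}. With Theorem
\ref{thm:hard} this gives the first statement. The short runs of an NLIN
machine are described by $O(n)$ bits and can be enumerated. The rest
follows from Theorems \ref{thm:in} and \ref{thm:hard}.
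\end{proof}

\section{Equations of small genus take subexponential time}
\subsection{The algorithm}
\begin{theorem}\label{thm:small}
Solvability of a quadratic equation over $F$ of size $n$ and genus $g$,
with $k$ variables, can be decided in time
\[2^{O(k)}\,n^{O(\sqrt{(g+1)k})}.\]
For $g=O(n/\log^3n)$ this is $2^{O(n/\log n)}$.
\end{theorem}
\begin{proof}
Consider a gluing as in Proposition \ref{prop:criterion}. Form a graph
with a node for each pair of segments, and with an edge for each cut
point that joins the pairs containing the two adjacent segments. This
graph is $4$-regular, has fewer than $4k$ nodes, and embeds in $\Sigma$,
whose Euler genus is at most $2g$.

A graph with $p$ nodes and Euler genus at most $2g$ has a set of
$O(\sqrt{(g+1)p})$ nodes whose removal leaves two mutually non-adjacent
parts, each of size at most $2p/3$ \cite{GHT,DMW}. List this separator
first and then the two parts, each ordered recursively. An edge leaving
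an initial part of the list has an end in the separator of one of the
nested subgraphs that this initial part splits. Summing a geometric
series, there are at most $\ell=O(\sqrt{(g+1)k})$ such edges.

A nondeterministic algorithm now guesses the pairs in this order. Call a
cut point \emph{open} if just one of its adjacent segments has been
guessed; at most $\ell$ are open at any time. The letters used so far are
specified by the open cut points, with their used sides, and by one bit
per word that marks the words used completely. So the algorithm can check
that the new segments are unused, disjoint and suitably labelled, and
that in the end all letters are used.

It must also count the vertices of the glued surface, its components, and
the components of its orientation double cover. The last two numbers
decide orientability. Each count is the number of classes of an
equivalence relation on the cut points, or on two copies of them. Each
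relation is generated by identifications among the ends of a single pair
of segments. So it suffices to store the partitions induced on the open
cut points and to count the classes that have been completed.

The algorithm uses $O(k+\ell\log n)$ bits of work space. Searching its
configuration graph gives the first bound, and $k=O(n/\log n)$ gives the
second.
\end{proof}

\subsection{A matching lower bound in genus zero}
The Exponential Time Hypothesis implies that satisfiability of 3-CNF
formulas with $N$ clauses cannot be decided in time $2^{o(N)}$
\cite{IPZ}. We adapt the ribbons of \cite{KLMT}, replacing the powers of
one letter by arbitrary positive words.

\begin{lemma}\label{lem:ribbon}
Let $u_1,\ldots,u_m,U$ be non-empty positive words that do not contain
the letter $c$. The equation
\begin{equation}\label{eqn:sphere}
\prod_{j=1}^m z_j^{-1}[c,u_j]z_j=[c,U]
\end{equation}
is solvable in the free group if and only if $U$ is the concatenation of
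the $u_j$ in some order.
\end{lemma}
\begin{proof}
One direction follows from $[c,uv]=[c,v]\,v^{-1}[c,u]v$. For the other, a
solution gives a coherent gluing into spheres of the cyclic words
$[c,u_j]$ and $[c,U^{-1}]$. In each polygon join the midpoints of the two
$c$-sides. These arcs form closed curves. Deleting $c$ makes every
boundary word trivial, and so defines a map from the spheres to the rose.
The image of a curve is the product of the words $u_j$ or $U^{-1}$ of the
polygons that it crosses. This product is trivial because the curve lies
on a sphere. Hence every curve crosses the polygon $[c,U^{-1}]$. There is
therefore only one curve, and it gives the required order.
\end{proof}

\begin{theorem}\label{thm:eth}
Let $G$ be a finitely generated group with an acylindrically hyperbolic
quotient. Under the Exponential Time Hypothesis, solvability of genus
zero quadratic equations over $G$ cannot be decided in time
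$2^{o(n/\log n)}$.
\end{theorem}
\begin{proof}
Take a formula with $N$ clauses of three literals each, and add two new
variables to each clause. The formula is satisfiable if and only if some
assignment makes exactly three of the five literals true in every
enlarged clause.

We use a letter $e$, a letter $y$ for each clause, and letters $p_v,q_v$
for each variable $v$. If a literal of $v$ occurs in the clauses
$y_1,\ldots,y_r$, listed with multiplicity and with $r=0$ allowed, its
word is
\[p_v\,e\,y_1\,e\cdots y_r\,e\,q_v.\]
Let $U$ be the concatenation of these words for both literals of every
variable. The list of the $u_j$ consists of $p_v$, $p_ve$, $q_v$, $eq_v$
for each variable, and three copies of $ey$ and two of $ye$ for each
clause. In a factorization of $U$ the word of each literal is factored
separately, and its first factor forces the rest. The two possibilities
are
\[(p_v)(ey_1)\cdots(ey_r)(eq_v)\quad\textrm{and}\quad
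(p_ve)(y_1e)\cdots(y_re)(q_v).\]
Call the literal true in the first case. The list is used exactly if and
only if each variable has one true literal and each clause has three.

By Lemma \ref{lem:ribbon}, the formula is satisfiable if and only if
(\ref{eqn:sphere}) is solvable. This equation has $O(N)$ variables and
$O(N)$ occurrences of letters. Applying $\phi$ gives an equation over $G$
of size $O(N\log N)$, and by the second part of Proposition
\ref{prop:coding} this does not change solvability. An algorithm with
running time $2^{o(n/\log n)}$ would therefore decide satisfiability in
time $2^{o(N)}$.
\end{proof}

\end{document}
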